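\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\G}{\mathbb{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\ess}{\widehat{\mu}^{\mathrm{ess}}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ov}{\overline}

\title[A Dobrowolski bound with linear exponent]
{Essential minimum and obstruction degrees:\\ a Dobrowolski bound with linear exponent}
\author{Claude}
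\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the generalized Lehmer conjecture of F.~Amoroso and S.~David for all subvarieties of $\G^N$ up to a factor $(\log\omega)^{N+7}$, where $\omega$ is the obstruction degree. The best exponent previously known was of order $N^3$.

The main tool is an interpolation theorem for arbitrary finite sets of points of small height, which replaces the usual zero estimates and descent. It rests on a geometric lower bound for the essential minimum whose logarithmic exponent is $2$ in every dimension. We deduce this bound from the arithmetic Hodge index theorem.
\end{abstract}

\maketitle

\section{Introduction and results}

The generalized Lehmer problem asks how small the height of a dense set of points can be on a subvariety of $\G^N=(\Qbar^\times)^N$. The expected answer is governed by the least degree of a rational divisor through the variety. It is known up to a power of a logarithm, but the exponent grows quickly with $N$. Our purpose is to make this growth linear.

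\medskip
We follow the notation of P.~Philippon and M.~Sombra \cite{PS}. Varieties are irreducible and defined over $\Qbar$. Degrees and the Weil height $\hh$ refer to the standard embedding $\G^N\subset\PP^N$, and $h$ is the Weil height of a number. For a variety $X\subset\G^N$, write $X(\eta)$ for its set of points of height at most $\eta$. The \emph{essential minimum} is
\[
\ess(X):=\inf\{\eta: X(\eta)\text{ is Zariski dense in }X\}.
\]
Let $V_X$ be the smallest translate of a subtorus containing $X$. Let $U_X\supset V_X$ be the smallest \emph{torsion variety} (translate of a subtorus by a torsion point) containing $X$, and $U_X^\Q$ the union of its conjugates over $\Q$. For $X\subset Y$, the \emph{obstruction degree} $\omega_K(X;Y)$ is the least degree of an effective divisor of $Y$ which is defined over the field $K$ and contains $X$.

The following conjecture of Amoroso and David \cite{AD03} is stated in this form in \cite[\S1]{PS}.

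\begin{conj}\label{conj}
There is $c(N)>0$ such that every variety $X\subset\G^N$ which is not a torsion variety satisfies
\[
\ess(X)\ge c(N)\,\frac{\deg(U_X^\Q)}{\omega_\Q(X;U_X^\Q)}.
\]
\end{conj}

For $N=1$ this is Lehmer's problem. We do not prove the conjecture. We prove it up to the following factor.

\begin{thm}\label{main}
Let $X\subset\G^N$ be a variety which is not a torsion variety. Put $\omega:=\omega_\Q(X;U_X^\Q)$ and $k:=\dim U_X-\dim V_X\le N$. Then
\[
\ess(X)\ge c_1(N)\,\frac{\deg(U_X^\Q)}{\omega}\,(\log 3\omega)^{-(k+7)},\qquad\text{with } c_1(N)>0 .
\]
\end{thm}

For $N=1$, E.~Dobrowolski \cite{Dob} has the better exponent $3$. In higher dimension the first bounds of this type are due to Amoroso and David \cite{AD99,AD01}, with an exponent growing faster than $N!$. E.~Delsinne \cite{Del} extended them to the base field $\Q^{\rm ab}$. Amoroso and E.~Viada \cite{AV12} reduced the exponent to one of order $N^3$, with explicit constants. For translates of subtori, Philippon and Sombra \cite{PS} bound the essential minimum in terms of $\omega_{\Qbar}$ and of the least positive height in the field of definition.

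Theorem~\ref{main} gives a bound for individual points.

\begin{cor}\label{points}
Let $Z\subset\G^N$ be defined by equations of degree at most $\delta$ with rational coefficients. If $\alpha\in Z$ lies on no torsion variety contained in $Z$, then
\[
\hh(\alpha)\ge c_2(N)\,\delta^{-1}(\log3\delta)^{-(N+7)},\qquad\text{with } c_2(N)>0 .
\]
\end{cor}

The arithmetic core of these statements is the following inequality.

\begin{thm}\label{product}
Let $K$ be a cyclotomic field, possibly $\Q$. Let $\alpha_1,\dots,\alpha_n\in\Qbar^\times$ be multiplicatively independent, and put $K':=K(\alpha_1,\dots,\alpha_n)$. Then
\[
h(\alpha_1)\cdots h(\alpha_n)\ge\frac{c_3(n)}{[K':K]}\,\big(\log 3[K':\Q]\big)^{-(n^2+4n+1)},\qquad\text{with } c_3(n)>0 .
\]
\end{thm}

For $K=\Q$ the previous exponent was $n^2(n+1)^2$ \cite[Cor.~1.6]{AV12}.

\medskip
As in \cite{Dob,AD99}, we extrapolate from $\alpha$ to the conjugates of $\alpha^p$, for primes $p$ of size about $(\log[K':\Q])^{n+1}$. One must then show that these points impose many independent conditions on polynomials. Earlier proofs do this by a descent which extrapolates again at each dimension, so that the losses accumulate. We extrapolate only once. This is possible because small points are in general position, except for the obstructions coming from translates of subtori.

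\begin{thm}\label{interp}
There are $c_4(n),c_5(n)>0$ with the following property. Let $0<\eta\le1/3$ and let $\Sigma\subset\G^n$ be a finite set of points of height at most $\eta$. Suppose that for every translate $V$ of a subtorus of positive dimension, including $V=\G^n$, some polynomial of degree at most
\[
c_4(n)\,\eta^{-1}|\log\eta|^{-2}
\]
vanishes on $\Sigma\cap V$ but not on $V$. Then every function $\Sigma\to\Qbar$ is the restriction of a polynomial of degree at most $c_5(n)\,\eta^{-1}|\log\eta|$.
\end{thm}

No Galois or group structure is required of $\Sigma$. The proof uses a geometric lower bound (Corollary~\ref{hyp}): if a polynomial of degree $\delta$ vanishes on $X$ but not on $V_X$, then
\[
\ess(X)\ge c(N)\,\delta^{-1}(\log3\delta)^{-2}.
\]
Bounds of this shape are due to \cite{AD03,AV09}, with exponents that grow with the dimension.

Several ideas come from earlier work. The use of the Hodge index theorem to compare canonical measures goes back to S.~Zhang \cite{Z92} and X.~Yuan and Zhang \cite{YZ}. Cutting a variety by successive hypersurfaces through its small points is the scheme of \cite{AV09}. Vanishing theorems were used to pass from multiple to simple zeros in \cite{EV}. Seshadri constants were used for interpolation on algebraic groups in \cite{FN}.

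\medskip
The geometric bound is proved in \S\ref{sgeom} and Theorem~\ref{interp} in \S\ref{sinterp}. Theorem~\ref{product} follows in \S\ref{sprod}, and Theorem~\ref{main} and its corollary in \S\ref{smain}.

The constants $c,C$ and those implied by $\ll$ are positive and depend only on the dimension of the ambient torus. We have not computed them. For a place $v$ of a number field $K$ we put $n_v:=[K_v:\Q_v]/[K:\Q]$, and $|\cdot|_v$ extends the usual absolute value of $\Q_v$. Arithmetic intersection numbers are divided by $[K:\Q]$.

\section{Obstruction degrees and equidistribution}\label{sgeom}

In this section we prove a first form of the geometric bound. The degree of the variety will be removed from the logarithm in \S\ref{sinterp}.

\begin{prop}\label{geom}
Let $W\subset\G^n$ be a variety, and $F$ a polynomial of degree at most $\delta$ which vanishes on $W$ but not on $V_W$. Then
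\[
\ess(W)\gg\delta^{-1}\big(\log(3\delta\deg W)\big)^{-2}.
\]
\end{prop}

We use two general results. Let $\ov L$ be a nef adelic line bundle on a projective variety of dimension $d$ over a number field.

\begin{itemize}
\item[(Z)] \cite[Thms.~1.7 and 1.10]{Z95}. Suppose $L$ is ample, and let $e$ be the essential minimum of $\ov L$. Then $e\le \ov L^{d+1}/L^d\le(d+1)e$. For every $t<\ov L^{d+1}/((d+1)L^d)$ there are arbitrarily large $M$ and nonzero sections $s$ of $L^{M}$ with $\sum_v n_v\log\|s\|_{v,\sup}\le-tM$.
\item[(H)] \cite[Thm.~1.3]{YZ}. Suppose the variety is normal and $L$ is big. If $\ov M$ is integrable and $M\cdot L^{d-1}=0$, then $\ov M^2\cdot\ov L^{d-1}\le0$.
\end{itemize}

\subsection{Consequences of the Hodge index theorem}
Since $W\ne V_W$, we have $d:=\dim W\ge1$. Fix $\eta>\ess(W)$. After translating by the inverse of a point of $W(\eta)$, we may assume that $V_W$ is a subtorus $T$ and that $\ess(W)\ll\eta$.

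Let $\Xi\subset\Z^n$ be the lattice of cocharacters of $T$. Put $\mathfrak t:=\Xi\otimes\R$ and $m:=\dim\mathfrak t$. Denote by $\|\cdot\|$ the Euclidean norm of $\mathfrak t\subset\R^n$, and also its dual on $\mathfrak t^*$. We write the points of $T(\C)$ as $x=\exp(u+i\theta)$, with $u\in\mathfrak t$ and $\theta\in\mathbb S:=\mathfrak t/2\pi\Xi$. We normalize $d^c$ by $dd^c\log|z|=\delta_0$, so that $d^cu=d\theta/2\pi$.

Choose a totally imaginary field of definition of $W$ and $F$. We take one copy of $T(\C)$ and of $\mathbb S$ for each archimedean place $v$. A function means a function on the union of these copies. Integrals are summed over the copies with weights $n_v$.

The divisor $[0]+[\infty]$ of $\PP^1$, with Green functions $\big|\log|z|_v\big|$, is nef. For a character $a$ of $T$, let $\ov D_a$ be its pullback by $x^a$ to a smooth projective model of $W$ on which $x^a$ and the coordinates extend. Put $\ov H:=\ov D_{e_1}+\dots+\ov D_{e_n}$, where $e_i$ is the character $x_i$, and
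\[
\langle\ov A,\ov B\rangle:=\frac{\ov A\cdot\ov B\cdot\ov H^{d-1}}{H^d},\qquad
\sd(a):=\frac{D_a\cdot H^{d-1}}{H^d},\qquad \sh(a):=\langle\ov D_a,\ov H\rangle .
\]
These numbers do not depend on the model. The divisor $\ov D_a+\ov D_b-\ov D_{a+b}$ is effective, so $\sd$ and $\sh$ extend to seminorms on $\mathfrak t^*$. Applying (Z) to the closure of $W$ in $(\PP^1)^n$ gives $\sum_i\sh(e_i)=\langle\ov H,\ov H\rangle\ll\eta$. Hence
\begin{equation}\label{hsmall}
\sh(a)\ll\eta\|a\|\qquad(a\in\mathfrak t^*).
\end{equation}

To each prime divisor $Y$ in the boundary of the normalization of this closure, attach the nonzero vector $w:=(H^{d-1}\cdot Y)\,(\operatorname{ord}_Yx_i)_i\in\Xi$. By the projection formula,
\begin{equation}\label{trop}
\sd(a)=\frac1{H^d}\sum_w|a\cdot w|,\qquad\qquad \sum_w\|w\|\le H^d\ll\deg W .
\end{equation}
The vectors $w$ span $\mathfrak t$. Indeed, a character without zeros or poles is constant on $W$, and therefore trivial on $T$.

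Finally, put $\Theta:=(dd^c\|u\|_1)^{d-1}\wedge[W]/H^d$. This is a closed positive current of bidimension $(1,1)$, and $\nu:=dd^c\|u\|_1\wedge\Theta$ is a probability measure supported on $W$.

\begin{lem}\label{hodge}
Let $a,b\in\mathfrak t^*$ and $s\in\R$, and let $\phi$ be a real smooth function with compact support on $T(\C)$. Then
\begin{gather}
\Big|\int\phi\;dd^c|a\cdot u|\wedge\Theta-\sd(a)\int\phi\,d\nu\Big|^2\le2\,\sd(a)\sh(a)\int d\phi\wedge d^c\phi\wedge\Theta,\label{h1}\\
\int|b\cdot u|\;dd^c|a\cdot u|\wedge\Theta\le2\big(\sd(a)\sh(b)+\sd(b)\sh(a)\big),\qquad\int|b\cdot u|\,d\nu\le\sh(b),\label{h2}\\
\int dd^c|a\cdot u+s|\wedge\Theta\le\sd(a).\label{h3}
\end{gather}
\end{lem}

\begin{proof}
By homogeneity and weak convergence we may assume that $a$ and $b$ are characters. The function $|a\cdot u+s|$ defines a continuous semipositive metric on $D_a$, which gives \eqref{h3}.

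Put $\ov M_a:=\ov D_a-\sd(a)\ov H$. Intersection numbers of nef bundles are nonnegative, so
\[
-\langle\ov M_a,\ov M_a\rangle\le2\,\sd(a)\sh(a).
\]
Regard $\phi$ as a Green function for the zero divisor. By (H), the form $-\langle\,,\rangle$ is positive semidefinite on the span of $\ov M_a$, $\ov M_b$ and $\phi$. The Cauchy--Schwarz inequality for $\ov M_a$ and $\phi$ is \eqref{h1}. For $\ov M_a$ and $\ov M_b$ it gives
\[
\langle\ov D_a,\ov D_b\rangle\le\langle\ov M_a,\ov M_b\rangle+\sd(a)\sh(b)+\sd(b)\sh(a)\le2\big(\sd(a)\sh(b)+\sd(b)\sh(a)\big).
\]
Now compute $\langle\ov D_a,\ov D_b\rangle$ and $\langle\ov H,\ov D_b\rangle$ by the induction formula \cite{CT}, using the canonical section of $D_b$. All terms are nonnegative, and the archimedean ones are the integrals in \eqref{h2}.
\end{proof}

\subsection{Almost invariance of the canonical measure}
The fact that $\Theta$ is closed turns \eqref{h1} into an approximate invariance of $\nu$ under translation.

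\begin{lem}\label{invar}
Let $|\cdot|$ be any Euclidean norm on $\mathfrak t$, with dual norm also written $|\cdot|$. Suppose that $\sh(a)\le\varepsilon|a|$ for all $a$, where $\varepsilon\le1$. Let $\xi$ be a unit eigenvector of $Q:=\sum_w w\otimes w/|w|$ for its largest eigenvalue. Then
\[
\Big|\int\partial_\xi\psi(\theta)\,d\nu\Big|\ll\sqrt\varepsilon
\]
for every real smooth function $\psi$ on $\mathbb S$ whose derivatives of order $0,1,2$ are bounded by $1$ for this norm.
\end{lem}

\begin{proof}
Take orthonormal coordinates $u_j,\theta_j$ $(1\le j\le m)$ in which $\xi$ is the first basis vector. Put $\Delta:=\operatorname{tr}(Q)/H^d$, so that $\sd(a)\le\Delta|a|$. For $0<r\le1$ put
\[
\rho:=\sqrt{r^2+|u|^2},\qquad G:=\partial\rho/\partial u_1=u_1/\rho .
\]
Let $(a,s)$ be a standard Gaussian vector in $\R^{m+1}$, and $\kappa:=\sqrt{\pi/2}$. Then
\begin{equation}\label{gauss}
\rho=\kappa\,\E\,|a\cdot u+sr|,\qquad u_jG=\kappa\,\E\big[(a_1a_j-\delta_{1j})\,|a\cdot u+sr|\big].
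\end{equation}
The second formula is a Gaussian integration by parts. Both remain valid for $r=0$.

We need three estimates. First, suppose that $\phi$ is supported in $|u|\le2$ and has gradient $\ll1$. Then $d\phi\wedge d^c\phi\ll dd^c\sqrt{1+|u|^2}$, so \eqref{gauss} and \eqref{h3} give
\begin{equation}\label{energy}
\int d\phi\wedge d^c\phi\wedge\Theta\ll\Delta .
\end{equation}
Second, the Hessian of $\rho$ is positive and at most $\rho^{-1}$ times the identity, and $\nabla G$ is its first column. Hence
\begin{equation}\label{hess}
dG\wedge d^cG\le\rho^{-1}dd^c\rho .
\end{equation}
Third, put $J_r:=\int_{|u|\le2}|u|\,dd^c\rho\wedge\Theta$. By \eqref{gauss} and \eqref{h2},
\begin{equation}\label{Jr}
\limsup_{r\to0}J_r\le\int|u|\;dd^c|u|\wedge\Theta\ll\Delta\varepsilon .
\end{equation}

Fix a smooth cutoff $\chi(u)$, equal to $1$ for $|u|\le1$ and to $0$ for $|u|\ge2$. Put $\phi_j:=\chi\,\partial\psi/\partial\theta_j$. Since $\Theta$ is closed, $\int d(\chi\psi)\wedge dG\wedge\Theta=0$. Explicitly,
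\[
2\pi\sum_j\int\phi_j\,dG\wedge d^cu_j\wedge\Theta=\int\psi\,d\chi\wedge dG\wedge\Theta .
\]
From $dd^c(u_jG)=dG\wedge d^cu_j+d(u_j\,d^cG)$ we also get
\[
\int\phi_j\,dG\wedge d^cu_j\wedge\Theta=\int\phi_j\,dd^c(u_jG)\wedge\Theta+\int u_j\,d\phi_j\wedge d^cG\wedge\Theta .
\]
Apply the Cauchy--Schwarz inequality for $\Theta$ to the last integral in each of these two formulas. We have $\rho^{-1}\le|u|$ on the support of $d\chi$, and $u_j^2\rho^{-1}\le|u|$ everywhere. By \eqref{energy} and \eqref{hess}, both integrals are $\ll\sqrt{\Delta J_r}$. Therefore
\[
\Big|\sum_j\int\phi_j\,dd^c(u_jG)\wedge\Theta\Big|\ll\sqrt{\Delta J_r}.
\]
Let $r\to0$ and use \eqref{gauss}, \eqref{h1}, \eqref{energy} and \eqref{Jr}. This gives
\[
\Big|\sum_j\kappa\,\E\big[(a_1a_j-\delta_{1j})\,\sd(a)\big]\int\phi_j\,d\nu\Big|\ll\Delta\sqrt\varepsilon .
\]
By \eqref{trop} and \eqref{gauss}, the coefficient of $\int\phi_j\,d\nu$ is $Q_{1j}/H^d$. It vanishes for $j\ne1$ and is at least $\Delta/m$ for $j=1$. Thus $|\int\chi\,\partial_\xi\psi\,d\nu|\ll\sqrt\varepsilon$. We may remove $\chi$, because $\nu(|u|>1)\ll\varepsilon$ by \eqref{h2}.
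\end{proof}

The zeros of $F$, in contrast, are sparse below the scale $1/\delta$.

\begin{lem}\label{sparse}
For $t>0$, let $B_t$ be the set of $\theta\in\mathbb S$ such that $z\mapsto F(\exp(i\theta+z))$ has a zero $z\in\mathfrak t\otimes\C$ with $\|z\|\le t$. Then $B_t$ has Haar measure $\ll\delta t$.
\end{lem}

\begin{proof}
Recall that $F$ does not vanish on $T$. Let $A_\theta(r)$ be the mean of $\log|F(\exp(i\theta+z))|$ on the sphere $\|z\|=r$. By Jensen's formula, $rA'_\theta(r)$ is the volume of the zero divisor in the ball of radius $r$, divided by that of a hyperplane through the center. For $\theta\in B_t$ and $r\ge2t$, this ball contains a ball of radius $r/2$ centered at a zero. Lelong's inequality then gives $rA'_\theta(r)\ge2^{2-2m}$. So $A_\theta(4t)-A_\theta(2t)$ is nonnegative everywhere, and $\gg1$ on $B_t$.

The function $u\mapsto\int_{\mathbb S}\log|F(\exp(u+i\theta))|\,d\theta$ is convex and at most $\delta\|u\|+O(1)$, so it is $\delta$-Lipschitz. Hence the mean of $A_\theta(4t)-A_\theta(2t)$ over $\mathbb S$ is at most $6\delta t$.
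\end{proof}

\begin{proof}[Proof of Proposition~\ref{geom}]
Let $s$ be a small constant, to be fixed below. Put $|\cdot|_0:=(\delta/s)\|\cdot\|$ on $\mathfrak t$. By \eqref{hsmall}, Lemma~\ref{invar} applies to this norm with $\varepsilon:=C\eta\delta/s$. We may assume $\varepsilon\le1$, as otherwise $\eta\gg1/\delta$.

Define norms inductively by
\[
|y|_{i+1}^2:=|y|_i^2-\tfrac12(y,\xi_i)_i^2,
\]
where $\xi_i$ is the vector of Lemma~\ref{invar} for $|\cdot|_i$. The dual norms increase, so the same $\varepsilon$ works at every step. The largest eigenvalue of $Q$ is at least $\operatorname{tr}(Q)/m$, and therefore
\[
\sum_w|w|_{i+1}\le\sum_w\Big(|w|_i-\frac{(w,\xi_i)_i^2}{4|w|_i}\Big)\le\Big(1-\frac1{4m}\Big)\sum_w|w|_i .
\]
By \eqref{trop}, after $I\ll\log(3\delta\deg W/s)$ steps we have $|w|_I\le1$ for all $w$.

Let $\gamma_i$ be the image on $\mathbb S$ of the standard Gaussian measure of $|\cdot|_i$. The $w$ belong to $\Xi$ and span $\mathfrak t$. So $2\pi\Xi$ has a fundamental domain of diameter $\ll1$ for $|\cdot|_I$, and $\gamma_I$ has density $\ll1$ with respect to the Haar probability measure.

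The measure $\gamma_{i+1}$ is obtained from $\gamma_i$ by the heat flow in the direction $\xi_i$. Denote this flow by $\gamma_{i,\tau}$, for $0\le\tau\le1$. For measurable $g:\mathbb S\to[0,1]$,
\[
g*\gamma_{i+1}-g*\gamma_i=\frac12\int_0^1\partial_{\xi_i}^2(g*\gamma_{i,\tau})\,d\tau .
\]
The derivatives of $g*\gamma_{i,\tau}$ of order at most $3$ are $\ll1$ for $|\cdot|_i$. Apply Lemma~\ref{invar} to $\partial_{\xi_i}(g*\gamma_{i,\tau})$ and sum over $i$. We obtain
\begin{equation}\label{equi}
\int g*\gamma_0\,d\nu\ll\int_{\mathbb S}g+I\sqrt\varepsilon ,
\end{equation}
with a constant independent of $s$.

Choose $A=A(n)$ such that the standard Gaussian measure gives mass at least $1/2$ to the ball of radius $A-1$. Let $g$ be the indicator function of $B_t$ with $t=As/\delta$. At every point of $W$ with $|u|_0\le1$ we have $g*\gamma_0(\theta)\ge1/2$. By \eqref{h2}, the left side of \eqref{equi} is thus at least $1/2-O(\varepsilon)$. Lemma~\ref{sparse} now gives $1\ll s+I\sqrt\varepsilon$. Fixing $s$ small enough, we get $\varepsilon\gg I^{-2}$. The proposition follows, since $\eta$ was any number larger than the essential minimum.
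\end{proof}

\section{Obstruction degrees and interpolation}\label{sinterp}

In this section we turn lower bounds for the essential minimum into equations of controlled degree for the small points. We first recall two standard tools.

Let $\cP_L$ be the space of polynomials of degree at most $L$ in $n$ variables over $\Qbar$. For a variety $W$, let $H(W;L)$ be the codimension of $I(W)\cap\cP_L$ in $\cP_L$. We give $\cP_L$ the maximum norm of the coefficients at finite places and their $\ell^2$ norm at infinite places. Every subspace $E$ then has a height $h(E)\ge0$, and $h(\cP_L)=0$. If $E'\subset E$ has codimension $r$ and is cut out by linear forms $\ell_1,\dots,\ell_r$ on $E$, then
\begin{equation}\label{slope}
h(E')-h(E)=\sum_vn_v\log\|\ell_1\wedge\dots\wedge\ell_r\|_v\le\sum_{i=1}^r\sum_vn_v\log\|\ell_i\|_v ,
\end{equation}
for the norms dual to those of $E$. This is the additivity of the Arakelov degree, see \cite{Bos}. For a point $P$ we put $\|P\|_v:=\max(1,|P_1|_v,\dots,|P_n|_v)$.

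The second tool is Nadel's vanishing theorem \cite[\S9.4]{Laz}. Let $\mathfrak a_i$ be ideals on $\PP^n$ generated by forms of degree $d_i$, and let $t_i\ge0$ be rational. Then the multiplier ideal $\mathcal J(\prod\mathfrak a_i^{t_i})$ is generated by its forms of degree $\lceil\sum t_id_i\rceil$.

\begin{prop}\label{cut}
Let $0<\eta\le1/3$ and let $\delta\ge\eta^{-1}|\log\eta|$ be an integer. Let $W\subset\G^n$ be an irreducible component of the zero set of a family of polynomials of degree at most $\delta$. Suppose that $0<\dim W<n$ and $\ess(W)\ge4(n+2)\eta$. Then some polynomial of degree $\ll\delta$ vanishes on $W(\eta)$ but not on $W$.
\end{prop}

\begin{proof}
Put $d:=\dim W$, $k:=n-d$, $\mu:=\ess(W)$ and $L:=2k\delta$. The hypotheses give $\log3\delta\ll\delta\mu$ and $|\log\eta|\le\delta\mu$.

\smallskip
\emph{Step 1: reduced equations.} Let $\mathfrak a$ be the ideal of the given polynomials. Let $t\le k$ be its log canonical threshold at the generic point of $W$. At this point $\mathcal J(\mathfrak a^t)$ is the ideal of $W$. Hence the differentials of the elements of $I(W)\cap\cP_{k\delta}$ have rank $k$ there.

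\smallskip
\emph{Step 2: equations of small height.} Put $I:=I(W)\cap\cP_L$ and $r:=H(W;L)$. The space $I$ is cut out by evaluation at $r$ points of $W(2\mu)$. By \eqref{slope}, $h(I)\le r\lambda$, where
\[
\lambda:=2L\mu+n\log(L+1)\ll\delta\mu .
\]
Choose a subspace $E\subset I$ for which $h(E)-2^{n+2}\lambda\dim E$ is within $\lambda$ of its infimum. Then
\begin{equation}\label{semi}
h(E')-h(E)\ge-C\delta\mu\quad\text{for every $E'\subset E$ of codimension $k$.}
\end{equation}
Comparing $E$ with $I$ gives $\dim(I/E)\le r/2^{n+1}$.

For a graded monomial order, the exponents of the standard monomials of $I(W)$ are stable under $a\mapsto\lfloor a/2\rfloor$. Hence $r\le2^nH(W;k\delta)$, and so $\dim(I/E)<H(W;k\delta)$.

It follows that the differentials of $E$ have rank $k$ at the generic point of $W$. Otherwise, Step~1 would give $G\in I(W)\cap\cP_{k\delta}$ whose differential is outside their span. Then $AG\in I\setminus E$ for all $A\in\cP_{k\delta}\setminus I(W)$, which contradicts the bound for $\dim(I/E)$.

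So there is a $k\times k$ Jacobian minor $J$ of elements of $E$ which does not vanish on $W$. Its degree is at most $kL$. We may assume it is taken with respect to the last $k$ variables. It remains to treat the set $\Sigma$ of points of $W(\eta)$ where $J\ne0$, and we may assume $\Sigma\ne\emptyset$.

\smallskip
\emph{Step 3: local parametrization.} Let $P\in\Sigma$. Write $x_i=P_i(1+z_i)$ and $z=(z',z'')$, with $z'=(z_1,\dots,z_d)$. The variety $W$ is smooth at $P$, and its germ is the graph of a formal series $z''=\varphi(z')$.

Consider the independent linear forms $\ell_j(G):=\partial G/\partial z_{d+j}(0)$ on $E$, for $1\le j\le k$. Put $A_v:=1$ for finite $v$ and $A_v:=(L+1)^{n+1}$ for infinite $v$, and let
\[
\tau_v:=\|\ell_1\wedge\dots\wedge\ell_k\|_v\,\big(A_v\|P\|_v^L\big)^{-k}\le1 .
\]
By \eqref{slope} and \eqref{semi}, $\sum_vn_v\log(1/\tau_v)\ll\delta\mu$.

At each place choose $k$ elements of norm $1$ in $E\otimes\C_v$ on which $\|\ell_1\wedge\dots\wedge\ell_k\|_v$ is attained. Divide them by a scalar of absolute value $A_v\|P\|_v^L$. We obtain equations $g_1(z),\dots,g_k(z)$ for the germ, whose Jacobian determinant $\varpi$ in $z''$ at $0$ has $|\varpi|_v=\tau_v$.

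If $v$ is finite, the $g_i$ have integral coefficients. Substitute $z'=\varpi^2w'$ and $z''=\varpi w''$, and multiply the system by $\varpi^{-2}$ times the adjugate of the Jacobian matrix. The formal implicit function theorem then shows that $w''$ is an integral power series in $w'$. So $\varphi$ converges for $|z'|_v<r_v:=\tau_v^2$, and $|z|_v<1$ there.

If $v$ is infinite, then $|g_i|\le1$ for $|z|\le1/L$. In the variables $w=Lz$, the Jacobian determinant has absolute value $\tau:=\tau_vL^{-k}$, and the inverse matrix has norm $\ll1/\tau$. By the contraction principle, $w''$ is a holomorphic function of $w'$ for $|w'|\le c\tau^2$, with $|w''|\ll|w'|/\tau$. Put $r_v:=c\min(1,\mu)\,\tau^2/L$ with $c$ small. Then $\varphi$ converges for $|z'|<r_v$, and $|z|\le\mu/(4(n+2))$ there.

Altogether,
\begin{equation}\label{radii}
\sum_vn_v\log(1/r_v)\ll\delta\mu .
\end{equation}

\smallskip
\emph{Step 4: a small section.} Apply (Z) to $\mathcal O(1)$ with its canonical metrics. For some large $M$ there is $S\in\cP_M$, not vanishing on $W$, such that
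\[
\sum_vn_v\log\sup_{x\in W(\C_v)}\frac{|S(x)|_v}{\|x\|_v^M}\le-\frac{M\mu}{n+2}.
\]
Let $t$ be the least order of vanishing of $S|_W$ at a point of $\Sigma$, attained at $P$. Take a nonzero Taylor coefficient of order $t$ of $S|_W$ in the variables $z'$. Cauchy's inequality on the polydiscs of Step~3 and the product formula give
\[
0\le M\Big(-\frac{\mu}{n+2}+\eta+\frac{\mu}{4(n+2)}\Big)+t\sum_vn_v\log(1/r_v).
\]
By \eqref{radii} we get $M\ll t\delta$. In particular $t\ge1$.

\smallskip
\emph{Step 5: removing the multiplicity.} Let $\mathfrak b$ be the ideal generated by $E$, and put
\[
\mathcal J:=\mathcal J\big(\mathfrak b^{\,k-1/t}\cdot(S)^{(d+1)/t}\big).
\]
At the generic point of $W$, the ideal $\mathfrak b$ is that of $W$ and $S$ is a unit. So $\mathcal J$ is trivial there.

At $P\in\Sigma$, complete $z'$ to a system of coordinates by $k$ local equations of $W$. Give weight $1$ to $z'$ and weight $t$ to these equations. The resulting monomial valuation has log discrepancy $d+kt$, and takes values at least $t$ on $\mathfrak b$ and on $S$. Since $(k-1/t)\,t+(d+1)=d+kt$, the ideal $\mathcal J$ vanishes at $P$.

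Hence some polynomial of degree at most $kL+(d+1)M/t+1\ll\delta$ vanishes on $\Sigma$ but not on $W$. Its product with $J$ has the required properties.
\end{proof}

Let $C_0\ge2$ be an integer such that the degree in Proposition~\ref{cut} is at most $C_0\delta$. Given $\eta$, put $\delta_i:=C_0^{\,i}\lceil\eta^{-1}|\log\eta|\rceil$.

\begin{prop}\label{descent}
There is $c_4(n)\in(0,1]$ with the following property. Let $0<\eta\le1/3$. Let $Y\subset\G^n$ be a variety such that every polynomial of degree at most $\delta_n$ vanishing on $Y(\eta)$ vanishes on $Y$. Then every polynomial of degree at most $R:=c_4(n)\eta^{-1}|\log\eta|^{-2}$ vanishing on $Y$ vanishes on $V_Y$.
\end{prop}

\begin{proof}
Suppose that $F$ is a counterexample. For $0\le i\le n$, let $Z_i\subset\G^n$ be the zero set of $I(Y)\cap\cP_{\delta_i}$.

Let $i<n$, and let $W$ be a component of $Z_i$ containing $Y$. Then $F$ vanishes on $W$ but not on $V_W\supset V_Y$, so $0<\dim W<n$. By B\'ezout's theorem $\deg W\le\delta_n^{\,n}$, whence $\log(3R\deg W)\ll|\log\eta|$. Proposition~\ref{geom} gives $\ess(W)\gg\eta/c_4(n)$.

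If $c_4(n)$ is small, Proposition~\ref{cut} therefore provides a polynomial of degree at most $\delta_{i+1}$ which vanishes on $W(\eta)$ but not on $W$. By hypothesis it vanishes on $Y$. Thus $W\not\subset Z_{i+1}$.

By induction, all components of $Z_i$ containing $Y$ have codimension greater than $i$. This is absurd for $i=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{interp}]
We claim that every irreducible curve $Y\subset\G^n$ satisfies
\[
\sum_{P\in\Sigma}\operatorname{mult}_PY\le\delta_n\deg Y .
\]
Suppose not. By B\'ezout's theorem, every polynomial of degree at most $\delta_n$ vanishing on $\Sigma\cap Y$ vanishes on $Y$. In particular Proposition~\ref{descent} applies to $Y$. The polynomial given by the hypothesis for $V=V_Y$ then vanishes on $Y$ but not on $V_Y$, a contradiction.

Consider the blow-up of $\PP^n$ along $\Sigma$, with exceptional divisor $\mathcal E$ and hyperplane class $\mathcal H$. The claim says that $\delta_n\mathcal H-\mathcal E$ is nef. For $L:=n\delta_n$, the difference between $L\mathcal H-\mathcal E$ and the canonical class is $(L+n+1)\mathcal H-n\mathcal E$, which is nef and big. The Kawamata--Viehweg theorem gives $H^1(\PP^n,\mathcal I_\Sigma(L))=0$, as required.
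\end{proof}

\begin{cor}\label{hyp}
Let $Z\subset\G^n$ be the zero set of a nonzero polynomial $F$ of degree at most $\delta$, with $\delta\ge1$. Put $\eta:=c\,\delta^{-1}(\log3\delta)^{-2}$, with $c$ small enough.
\begin{enumerate}
\item If $X\subset Z$ is a variety with $\ess(X)<\eta$, then $V_X\subset Z$.
\item The number of points of $Z$ of height at most $\eta$ which lie on no positive-dimensional translate of a subtorus contained in $Z$ is $\ll\delta^n(\log3\delta)^{3(n-1)}$.
\end{enumerate}
\end{cor}

\begin{proof}
For $c$ small we have $\delta\le c_4(n)\eta^{-1}|\log\eta|^{-2}$. Part (1) is then Proposition~\ref{descent}.

For (2), let $\Sigma$ be a finite set of such points. The hypothesis of Theorem~\ref{interp} holds with the polynomial $F$ if $V\not\subset Z$, and with the polynomial $1$ if $V\subset Z$. So $\Sigma$ imposes independent conditions on $\cP_L$ for some $L\ll\delta(\log3\delta)^3$. The multiples of $F$ vanish on $\Sigma$, and they have codimension at most $\delta(L+1)^{n-1}$ in $\cP_L$.
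\end{proof}

\section{Proof of Theorem~\ref{product}}\label{sprod}

We now combine Theorem~\ref{interp} with Frobenius congruences. The following lemma is a variant of the one in \cite{AD99}, and we include a proof.

\begin{lem}\label{frob}
Let $K$ be a cyclotomic field, $p$ a prime unramified in $K$, and $\sigma_p$ its Frobenius automorphism. Let $F\in\cP_L$ have coefficients in $K$ and vanish to order at least $T$ at $\beta\in\G^n$. Then for every $v\mid p$,
\[
|F^{\sigma_p}(\beta^p)|_v\le p^{-T}\,\|F\|_v\,\|\beta^p\|_v^L .
\]
\end{lem}

\begin{proof}
Let $O\subset A$ be the rings of integers of $K_v$ and $K_v(\beta)$. Homogenize $F$ in degree $L$ and scale it to have norm $1$. Choose projective coordinates $b\in A^{n+1}$ of $\beta$, one of which is a unit.

Write $A=O[t]/(f)$ with $f$ monic, and $b_i=g_i(t)$. The kernel of the map $O[x,t]\to A$ sending $x$ to $b$ is
\[
\mathfrak p=\big(f(t),\,x_0-g_0(t),\dots,x_n-g_n(t)\big).
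\]
It is generated by a regular sequence. So each $\mathfrak p^j/\mathfrak p^{j+1}$ is free over $A$, and $O[x,t]/\mathfrak p^T$ has no $p$-torsion. Since $F\in\mathfrak p^TK_v[x,t]$, it follows that $F\in\mathfrak p^T$.

Let $\Phi$ be the ring endomorphism of $O[x,t]$ which acts by $\sigma_p$ on $O$ and raises the variables to the power $p$. Then $\Phi(G)\equiv G^p\pmod p$ for all $G$, so $\Phi(\mathfrak p)\subset\mathfrak p+(p)$. Hence the image $F^{\sigma_p}(b^p)$ of $\Phi(F)$ in $A$ lies in $p^TA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{product}]
Put $D:=[K':K]$, $\Lambda:=\log3[K':\Q]$ and $e_n:=n^2+4n+1$. By \cite{Dob},
\begin{equation}\label{weak}
h(\alpha_i)\gg[K':\Q]^{-2}.
\end{equation}
In particular we may assume that $\Lambda$ is larger than any given constant. We argue by induction, assuming the theorem for fewer than $n$ numbers.

It is enough to prove, for all points $\alpha=(\alpha_1,\dots,\alpha_n)$ as in the statement, that
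\begin{equation}\label{iso}
\hh(\alpha)^nD\gg\Lambda^{-e_n}.
\end{equation}
Indeed, suppose that $h(\alpha_1)$ is the smallest of the heights and that their product is at most $1$. Put $m_i:=\lceil h(\alpha_i)/h(\alpha_1)\rceil$, so that $\log m_i\ll\Lambda$ by \eqref{weak}. The point $(\alpha_i^{1/m_i})_i$ has height at most $nh(\alpha_1)$ and degree at most $Dm_1\cdots m_n$ over $K$. Applying \eqref{iso} to it gives the theorem.

Put $h_0:=\hh(\alpha)$. Suppose, for a contradiction, that $h_0^nD\le\varepsilon\Lambda^{-e_n}$ with $\varepsilon$ a small constant.

\smallskip
\emph{The primes.} Let $\Pi$ be the set of primes $p\in[\Lambda^{n+1}/2,\Lambda^{n+1}]$ such that $p\nmid D$ and $K'\cap\Q(\zeta_p)=\Q$. These two conditions exclude at most $2\log_2[K':\Q]$ primes. Hence
\[
\#\Pi\gg\Lambda^{n+1}/\log\Lambda .
\]
Each $p\in\Pi$ is unramified in $K$. Moreover $K(\beta^p)=K(\beta)$ for every tuple $\beta$ of nonzero elements of $K'$. Indeed, the degree $[K(\beta):K(\beta^p)]$ does not change when $\zeta_p$ is adjoined. So it is a power of $p$ by Kummer theory, and it divides $D$.

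Let $S$ be the set of conjugates of $\alpha$ over $K$. Extend each $\sigma_p$ to $\Qbar$ and put
\[
S_p:=\{\sigma_p^{-1}(\beta^p):\beta\in S\},\qquad \Sigma:=\bigcup_{p\in\Pi}S_p .
\]
Each $S_p$ is a Galois orbit over $K$, consisting of $D$ points of height $ph_0$. So $\#\Sigma=D\,\#\Pi$.

\smallskip
\emph{Interpolation.} We apply Theorem~\ref{interp} to $\Sigma$, with $\eta:=\Lambda^{n+1}h_0\le1/3$. By \eqref{weak} we have $|\log\eta|\ll\Lambda$. Hence
\[
R:=c_4(n)\eta^{-1}|\log\eta|^{-2}\gg h_0^{-1}\Lambda^{-(n+3)}\ge\Lambda .
\]
Let $V$ be a translate of a subtorus of positive dimension. Let $\Gamma\subset\Z^n$ be the lattice of characters which are constant on $V$. Let $\lambda_1,\dots,\lambda_j$ be those successive minima of $\Gamma$, for the maximum norm, which are at most $R$. They are attained at independent vectors $a_1,\dots,a_j$, and $j<n$.

The lattice $\Gamma$ has $\ll\prod_{i\le j}R/\lambda_i$ points in $[-R,R]^n$. Monomials with distinct exponents modulo $\Gamma$ are linearly independent on $V$. Therefore
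\[
H(V;\lfloor R\rfloor)\gg R^{n-j}\lambda_1\cdots\lambda_j .
\]

If $j=0$, then $\#(\Sigma\cap V)\le\Lambda^{n+1}D\ll\varepsilon R^n$, because $e_n=n(n+3)+n+1$.

Suppose $j\ge1$. On $S_p$ the character $x^{a_1}$ has height $p\,h(\alpha^{a_1})\ne0$, so $V$ meets at most one of the sets $S_p$. It meets this set within one fiber of the map $x\mapsto(x^{a_1},\dots,x^{a_j})$. Such a fiber has $D/D'$ elements, where $D':=[K(\alpha^{a_1},\dots,\alpha^{a_j}):K]$. The induction hypothesis gives $1/D'\ll\Lambda^{e_j}h_0^j\lambda_1\cdots\lambda_j$. Since $e_n-e_j\ge(n-j)(n+3)$, we obtain
\[
\#(\Sigma\cap V)\ll\varepsilon\,\Lambda^{e_j-e_n}h_0^{j-n}\lambda_1\cdots\lambda_j\ll\varepsilon R^{n-j}\lambda_1\cdots\lambda_j .
\]

For $\varepsilon$ small we thus have $\#(\Sigma\cap V)<H(V;\lfloor R\rfloor)$ in both cases, and the hypothesis of Theorem~\ref{interp} holds. So $\Sigma$ imposes independent conditions on $\cP_L$, for some $L$ with $L\eta\ll\Lambda$ and $\log(L+1)\ll\Lambda$.

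\smallskip
\emph{Extrapolation.} Put $T:=\lceil B\Lambda/\log\Lambda\rceil$, where $B$ is a large constant. Let $E_0\subset\cP_L$ be the space of polynomials vanishing to order at least $T$ on $S$. It is defined over $K$ and has codimension at most $T^nD$. Each defining condition is a divided derivative of order less than $T$ at a point of $S$. Its height is at most $(T+n)\log(L+1)+Lh_0\ll T\Lambda$. By \eqref{slope},
\[
h(E_0)\ll T^{n+1}D\Lambda .
\]
Note that $T^{n+1}/\#\Pi\to0$ as $\Lambda\to\infty$, with $B$ fixed.

Let $E_1\subset E_0$ be the subspace of polynomials vanishing on $\Sigma$. Its codimension in $E_0$ is at least $D\,\#\Pi-T^nD\ge D\,\#\Pi/2$.

Let $\ell$ be the evaluation form on $E_0$ at a point $\gamma\in S_p$. The ratio $\|\ell\|_v/\|\gamma\|_v^L$ is at most $(L+1)^n$ at infinite places, and at most $1$ at finite places. At places above $p$ it is at most $p^{-T}$. This follows from Lemma~\ref{frob}, applied to a $v$-adically orthonormal basis of $E_0$ defined over $K$. For $B$ large we get
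\[
\sum_vn_v\log\|\ell\|_v\le L\eta+n\log(L+1)-T\log p\le-\Lambda .
\]
Finally, \eqref{slope} gives
\[
0\le h(E_1)\le C\,T^{n+1}D\Lambda-\tfrac12D\,\#\Pi\,\Lambda .
\]
The right side is negative for large $\Lambda$. This contradiction proves \eqref{iso}.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{points}}\label{smain}

It remains to pass from degrees of fields to obstruction degrees. We do this on an arbitrary torus $\mathbb T$ of dimension at most $N$, with character lattice $M$. Let $q$ be a norm on $M\otimes\R$ with $q\ge1$ on $M\setminus\{0\}$. For $x\in\mathbb T(\Qbar)$ put
\[
h_q(x):=\sup_{\lambda\in M\setminus\{0\}}h(x^\lambda)/q(\lambda).
\]
The \emph{width} of a Laurent polynomial on $\mathbb T$ is the diameter of its support for $q$.

\begin{lem}\label{isogeny}
Let $n:=\dim\mathbb T$. There is an isogeny $\psi:\G^n\to\mathbb T$ such that $\hh(y)\le n\,h_q(\psi(y))$ for all $y$. Moreover, if $F$ has width at most $\Omega$, then $F\circ\psi$ is a monomial times a polynomial of degree $\ll\Omega$.
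\end{lem}

\begin{proof}
Take a reduced basis $b_1,\dots,b_n$ of $M$, so that $q(\sum t_ib_i)\gg\sum|t_i|\,q(b_i)$. Define $\psi$ by $x^{b_i}=y_i^{m_i}$, where $m_i:=\lceil q(b_i)\rceil\le2q(b_i)$.
\end{proof}

We shall use the following remark twice. Suppose that $F$ vanishes on a translate $\alpha T_1$ of a subtorus. Group the monomials of $F$ according to their restrictions to $T_1$. By the independence of characters, each of the resulting \emph{parts} of $F$ vanishes on $\alpha T_1$.

\begin{lem}\label{isolate}
Let $K$ be a number field, $\alpha\in\mathbb T(\Qbar)$ and $\Omega\ge1$. Suppose that some $F\in K[M]$ of width at most $\Omega$ vanishes at $\alpha$ but not on $U_\alpha$. Suppose also that $h_q(\alpha)\le c\,\Omega^{-1}(\log3\Omega)^{-2}$, with $c$ small enough.

Then there are an integer $n$ with $1\le n\le\dim\mathbb T$ and a point $\beta\in\G^n$ such that
\[
\hh(\beta)\le n\,h_q(\alpha),\qquad[K(\beta):K]\ll\Omega^n(\log3\Omega)^{3(n-1)} .
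\]
Some polynomial over $K$ of degree $\ll\Omega$ vanishes at $\beta$ but not on $U_\beta$. If $U_\alpha=\mathbb T$, then $U_\beta=\G^n$.
\end{lem}

\begin{proof}
Among the admissible $F$, choose one with the fewest terms. After multiplying by a monomial, we may assume that its support contains $0$. Let $M'\subset M$ be the lattice generated by the support. Its rank $n$ is at least $1$. Let $\mathbb T'$ be the corresponding quotient torus and $\alpha'$ the image of $\alpha$. Then $U_{\alpha'}$ is the image of $U_\alpha$.

The zero set of $F$ in $\mathbb T'$ contains no translate $\alpha'T_1$ of positive dimension. Otherwise $F$ would have at least two parts, all vanishing at $\alpha$. One of them would not vanish on $U_\alpha$, contradicting the choice of $F$.

Apply Lemma~\ref{isogeny} to $\mathbb T'$ and choose $\beta$ with $\psi(\beta)=\alpha'$. Then $\psi(U_\beta)=U_{\alpha'}$. The conjugates of $\beta$ over $K$ are among the points counted in Corollary~\ref{hyp}(2) for $F\circ\psi$. This gives the bound for the degree.
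\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K$ be the field of definition of $U_X$. It is cyclotomic, and $U_X$ contains a torsion point defined over $K$. After translating by this point, we may assume that $U_X$ is a subtorus $\mathbb T$. Put $\Omega:=\omega_K(X;\mathbb T)$. By \cite[\S2.2]{PS},
\[
\omega=[K:\Q]\,\Omega,\qquad\deg(U_X^\Q)=[K:\Q]\deg\mathbb T .
\]

For a nontrivial character $\lambda$ of $\mathbb T$, let $q(\lambda)\ge1$ be the degree of the divisor $x^\lambda=1$ on $\mathbb T$. By \cite[\S2.1]{PS}, the degree of the divisor of a Laurent polynomial on $\mathbb T$ is the mixed volume of its Newton polytope with copies of a fixed polytope. So $q$ extends to a norm. By the monotonicity of mixed volumes, an equation $F\in K[M]$ of a divisor realizing $\Omega$ has width at most $\Omega$.

By \cite[\S3]{PS} we have $q(\lambda)\gg\|\lambda\|_\perp\deg\mathbb T$, where $\|\cdot\|_\perp$ is the quotient of the Euclidean norm of $\R^N$. For $x\in\mathbb T$, the function $a\mapsto h(x^a)$ extends to a seminorm on $\R^N$ which factors through $M\otimes\R$. So $h(x^\lambda)\ll\|\lambda\|_\perp\hh(x)$, and hence
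\[
h_q(x)\le C\,\hh(x)/\deg\mathbb T .
\]

Fix $\eta>\ess(X)$ and put $\theta:=C\eta/\deg\mathbb T$. The points with $h_q\le\theta$ are dense in $X$. We must show that $\theta\,\Omega\gg(\log3\omega)^{-(k+7)}$. We may therefore assume that $\theta\le c\,\Omega^{-1}(\log3\Omega)^{-2}$ with $c$ small.

Let $\psi$ be the isogeny of Lemma~\ref{isogeny}. Corollary~\ref{hyp}(1), applied to a component of $\psi^{-1}(X)$, shows that $F$ vanishes on $V_X$. In particular $k\ge1$.

Write $V_X=x_0T_1$ with $x_0\in X$ and $h_q(x_0)\le\theta$. Let $\alpha$ be the image of $x_0$ in the torus $\mathbb T/T_1$, which has dimension $k$. We give its character lattice the restriction of $q$. Then $h_q(\alpha)\le\theta$, and $U_\alpha=\mathbb T/T_1$ because $U_X=\mathbb T$. Up to a monomial factor, a nonzero part of $F$ is a Laurent polynomial on $\mathbb T/T_1$ which vanishes at $\alpha$.

Lemma~\ref{isolate} now gives $\beta\in\G^n$, with $n\le k$, whose coordinates are multiplicatively independent. We have $\log3[K(\beta):\Q]\ll\log3\omega$. By Theorem~\ref{product},
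\[
\theta^n\gg\hh(\beta)^n\gg\Omega^{-n}(\log3\omega)^{-3(n-1)-(n^2+4n+1)}\ge\Omega^{-n}(\log3\omega)^{-n(n+7)} .
\]
Taking $n$-th roots completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{points}]
One of the equations of $Z$ does not vanish on $U_\alpha$. We may assume that $\hh(\alpha)\le c\,\delta^{-1}(\log3\delta)^{-2}$ with $c$ small. Apply Lemma~\ref{isolate} with $K=\Q$, $q=\|\cdot\|_1$ and $\Omega=2\delta$.

We obtain $\beta\in\G^n$ with $\hh(\beta)\le n\,\hh(\alpha)\le1$ and $\log[\Q(\beta):\Q]\ll\log3\delta$. A rational polynomial of degree $\ll\delta$ vanishes at $\beta$ but on no component of $U_\beta^\Q$. So $\beta$ is not a torsion point, and
\[
\omega_\Q(\beta;U_\beta^\Q)\ll\delta\deg(U_\beta^\Q).
\]
Let $m_0$ be the least positive height of an element of $\Q(\beta)$. The inequality
\[
\hh(\beta)\gg m_0\,\deg(U_\beta)^{1/\dim U_\beta}
\]
of \cite[\S1]{PS}, together with Dobrowolski's bound for $m_0$, shows that $\log\deg U_\beta\ll\log3\delta$. The set $U_\beta^\Q$ has at most $[\Q(\beta):\Q]$ components. Hence $\log3\omega_\Q(\beta;U_\beta^\Q)\ll\log3\delta$. The corollary now follows from Theorem~\ref{main} applied to $X=\{\beta\}$.
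\end{proof}

\begin{rem}
The part of the exponent that grows with the dimension comes only from the size $\Lambda^{n+1}$ of the primes in \S\ref{sprod}. A multiplicity $T$ of order $\Lambda/\log\Lambda$ is used to offset the archimedean estimates, and the extrapolation then needs about $T^{n+1}$ primes. All the other steps together cost a bounded power of the logarithm.
\end{rem}

\end{document}
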